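\documentclass[a4paper,11pt]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand\bC{\mathbb{C}}
\newcommand\bN{\mathbb{N}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bE{\mathbb{E}}
\newcommand\cO{\mathcal{O}}
\newcommand\cH{\mathcal{H}}
\newcommand\fg{\mathfrak{g}}
\newcommand\id{\mathrm{id}}
\newcommand\cb{\mathrm{cb}}
\newcommand\End{\mathrm{End}}
\newcommand\Pol{\mathrm{Pol}}
\newcommand\hgt{\mathrm{ht}}
\newcommand\tr{\triangleright}
\newcommand\e{\varepsilon}

\title[Fourier Series on Quantum Flag Manifolds]{Uniform Convergence of Fourier Series on Quantum Flag Manifolds}
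\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The expansion of a continuous function on the $2$-sphere into spherical harmonics need not converge uniformly. We show that this phenomenon disappears under $q$-deformation. For every $0<q<1$, and every irreducible quantum flag manifold, of any rank and any Lie type, the Peter--Weyl series of every continuous function converges in norm when summed by degree. This is deduced from an estimate valid for all quantum flag manifolds: the Berezin symbol map of an irreducible module has a covariant left inverse whose completely bounded norm is bounded independently of the highest weight. Finally, among the quantum homogeneous spaces with Poisson--Lie stabiliser, we characterise the flag manifolds by the existence of a uniformly convergent covariant expansion.
\end{abstract}

\maketitle

\tableofcontents

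\section{Introduction}

Whether a continuous function is the uniform limit of its Fourier series is one of the first questions to be asked of a compact homogeneous space. For the circle, a negative answer was given by du Bois-Reymond. For the $2$-sphere, Gronwall showed that the $k$th partial sum operator has norm of order $\sqrt{k}$ \cite{Gronwall}. Averaging over rotations shows that no other projection onto the polynomials of degree at most $k$ does better. In the classical theory, partial sums must therefore be replaced by summation methods.

For compact quantum groups there is by now a substantial literature on multipliers, lacunary sets, and summation methods, see for example \cite{AMR,HWW,Wang,Youn}. On quantum flag manifolds the natural summation method is the quantum Berezin transform, a $q$-analogue of the construction used by Rieffel in \cite{Rieffel}. It appears in the work of Izumi, Neshveyev, and Tuset \cite{INT} and of Tomatsu \cite{Tomatsu} on Poisson boundaries, and in the work of Aguilar, Kaad, and Kyed on the Podle\'s sphere \cite{AKK}. These transforms are completely positive, and play the role of the Fej\'er means. Their convergence does not decide the behaviour of the partial sums, which is the subject of this paper.

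The closest earlier results known to us come from approximation theory. Obermaier proved that the little $q$-Legendre polynomials have bounded Lebesgue constants on the support of their orthogonality measure \cite{Obermaier}. Obermaier and Szwarc extended this to a class of discrete orthogonal polynomials which includes little $q$-Jacobi polynomials \cite{OS}. Such polynomials are the zonal spherical functions of quantum projective space \cite{NYM}, and so they offer a route to the rank one case. As far as we are aware, nothing was known in higher rank. Our approach makes no use of spherical functions, and treats all Lie types together.

Let $G$ be a compact, simply connected, semisimple Lie group, and let $0<q<1$. To each irreducible module $V_\mu$ is associated a Berezin symbol map $\sigma_\mu:\End(V_\mu)\to C(G_q)$. Its image $\Pol_\mu$ is the space of polynomials of degree at most $\mu$ on the corresponding quantum flag manifold. Our central estimate is the following.

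\medskip
\noindent\textbf{Theorem \ref{thm:main}.} \emph{There is a constant $C=C(G,q)$ such that, for every dominant weight $\mu$, the map $\sigma_\mu$ has a covariant left inverse $L_\mu:C(G_q)\to\End(V_\mu)$ with $\|L_\mu\|_{\cb}\leq C$.}
\medskip

Classically this fails by an exponential factor. For the $(k+1)$-dimensional representation of $SU_2$, the matrix unit joining the two extremal weights has a symbol of norm $2^{-k}$. From the theorem we obtain the answer to our question.

\medskip
\noindent\textbf{Theorem \ref{thm:Fourier}.} \emph{On every irreducible quantum flag manifold, the partial sums $S_k$ of the Peter--Weyl expansion, taken by degree, satisfy $\sup_k\|S_k\|_{\cb}<\infty$. In particular, $\|S_kf-f\|\to0$ for every continuous function $f$.}
\medskip

This covers the quantum Grassmannians, quadrics, Lagrangian Grassmannians, and spinor varieties, as well as the two exceptional spaces. For an arbitrary quantum flag manifold we obtain uniformly bounded covariant projections onto the spaces $\Pol_\mu$. In this generality we prove that the projections can be taken orthogonal only when $q$ is small.

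The proof combines two features of the deformed setting. Firstly, the normalised quantum trace of $V_\mu$ is concentrated within a bounded distance of the highest weight, uniformly in $\mu$. Thus an operator can be recovered from a bounded number of derivatives of its symbol. Secondly, these derivatives obey a Bernstein inequality whose constant exactly cancels the normalising factors produced by the Leibniz rule.

The material is arranged as follows. In \textsection 2 we introduce symbols and polynomial spaces. In \textsection 3 we prove the Bernstein inequality, and in \textsection 4 we use it to control derivatives of symbols. The left inverse is constructed in \textsection 5, and applied to Fourier series in \textsection 6. In \textsection 7 we show that Peter--Weyl series diverge whenever the stabiliser is a Poisson--Lie subgroup of less than full rank, and we state a conjecture. An appendix fixes our conventions for Drinfeld--Jimbo quantum groups.

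\section{Preliminaries}

In this section we present the objects with which the paper is concerned, using the notation of Appendix \ref{app}. The group $G$ and the parameter $q\in(0,1)$ are fixed throughout. All constants may depend on $G$, on $q$, and on their displayed subscripts. They never depend on the highest weight $\mu$.

\subsection{Convolution Operators}

Let $\cO(G_q)$ be the Hopf $*$-algebra spanned by the matrix coefficients $u_{\zeta,\xi}(X):=\langle X\xi,\zeta\rangle$ of the modules $V_\mu$. We denote its enveloping $C^*$-algebra by $C(G_q)$, its counit by $\e$, and its Haar state by $h$. The algebra $U_q(\fg)$ acts on $\cO(G_q)$ by $X\tr u_{\zeta,\xi}:=u_{\zeta,X\xi}$, and this action satisfies
\begin{align}\label{eqn:action}
X\tr(fg)=(X_{(1)}\tr f)(X_{(2)}\tr g), && X\tr f^*=\big(S(X)^*\tr f\big)^*.
\end{align}

We call a linear map \emph{covariant} if it is a map of left $\cO(G_q)$-comodules. For maps defined on a $C^*$-algebra, this refers to their restriction to the regular functions. For a bounded functional $\phi\in C(G_q)^*$, we write
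\begin{align*}
\phi\tr f:=(\id\otimes\phi)\Delta(f), && f\in C(G_q).
\end{align*}
The map $f\mapsto\phi\tr f$ is covariant, with completely bounded norm at most $\|\phi\|$. Moreover, $\phi\tr(\psi\tr f)=(\phi*\psi)\tr f$, where $\phi*\psi:=(\phi\otimes\psi)\Delta$ has norm at most $\|\phi\|\,\|\psi\|$.

\subsection{Berezin Symbols}

Fix $\mu\in P^+$, and choose an orthonormal basis $\{e_a\}$ of $V_\mu$ consisting of weight vectors, with $e_0=v_\mu$ of highest weight. Let $e_{ab}$ be the associated matrix units, and write $u_{ab}:=u_{e_a,e_b}$. Then
\begin{align*}
U:=\sum_{a,b}e_{ab}\otimes u_{ab}\in\End(V_\mu)\otimes\cO(G_q)
\end{align*}
is unitary, and $(\id\otimes\Delta)(U)=U_{12}U_{13}$.

\begin{defn}
For $\xi,\eta\in V_\mu$, and $T=\sum T_{kl}e_{kl}\in\End(V_\mu)$, we set
\begin{align*}
\sigma_{\xi,\eta}(T):=\sum_{k,l}T_{kl}\,u_{e_k,\xi}^*\,u_{e_l,\eta}.
\end{align*}
We call $\sigma_\mu:=\sigma_{v_\mu,v_\mu}$ the \emph{symbol map}, and denote its image by $\Pol_\mu$.
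\end{defn}

The expression $\sigma_{\xi,\eta}$ is conjugate linear in $\xi$ and linear in $\eta$, and
\begin{align}\label{eqn:entries}
U^*(T\otimes1)U=\sum_{a,b}e_{ab}\otimes\sigma_{e_a,e_b}(T).
\end{align}
In particular, $\sigma_\mu$ is unital and completely positive. We regard $\End(V_\mu)$ as a left comodule by
\begin{align*}
\Delta_L(T):=\sum_{a,b}\sigma_{e_a,e_b}(T)\otimes e_{ab}.
\end{align*}
Since $\Delta(u_{\zeta,\xi})=\sum_au_{\zeta,e_a}\otimes u_{e_a,\xi}$, each of the maps $\sigma_{\xi,\eta}$ is covariant.

\subsection{Quantum Homogeneous Spaces}\label{subsection:QHS}

Let $J$ be a set of nodes of the Dynkin diagram, and put
\begin{align*}
P_J:=\{\lambda\in P\mid(\lambda,\alpha_j^\vee)=0\text{ for all }j\in J\}, && P_J^+:=P_J\cap P^+.
\end{align*}
By \cite[Proposition 1.1]{NT}, the closed Poisson--Lie subgroups $K$ of $G$ correspond to pairs $(J,\Lambda)$, where $\Lambda$ is a subgroup of $P_J$. The algebra $\cO(G_q/K_q)$ is spanned by those $u_{\zeta,\xi}$ for which $\xi$ has weight in $\Lambda$ and is annihilated by $E_j$ and $F_j$, for all $j\in J$. Its closure in $C(G_q)$ is denoted by $C(G_q/K_q)$. The maximal torus acts on it by \emph{right translations} $u_{\zeta,\xi}\mapsto u_{\zeta,t\xi}$.

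The subgroup $K$ has full rank precisely when $\Lambda=0$. In this case we call $G_q/K_q$ a \emph{quantum flag manifold}, and denote it by $X_J$. It is \emph{irreducible} if $G$ is simple and $J$ omits a single node, whose simple root has coefficient $1$ in the highest root. By \cite[Theorem 2.5]{Stokman}, see also \cite[Corollary 2.4]{NT}, the spaces $\Pol_\mu$, for $\mu\in P_J^+$, span $\cO(X_J)$. They are also nested:
\begin{align}\label{eqn:nested}
\Pol_\mu\subseteq\Pol_{\mu+\nu}, && \text{for all }\mu,\nu\in P^+.
\end{align}
To see this, insert $1=\sum_cu_{e_c,v_\nu}^*u_{e_c,v_\nu}$ between the two factors of $u_{\zeta,v_\mu}^*u_{\zeta',v_\mu}$, and note that $v_\nu\otimes v_\mu$ generates a copy of $V_{\mu+\nu}$.

\section{A Bernstein Inequality}

In this section we show that, on functions of fixed weight and bounded degree, the actions of $E_i$ and $F_i$ are given by bounded functionals, and we estimate their norms.

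\subsection{Extrapolation from Geometric Nodes}

We begin with an elementary lemma. It expresses the well-known stability of Richardson extrapolation along a geometric sequence.

\begin{lem}\label{lem:Richardson}
For $0<t<1$, there is a constant $R_t$ such that, for all $x>0$, all $n\in\bN_0$, and every polynomial $p$ of degree at most $n$,
\begin{align*}
|p(0)|\leq R_t\max_{0\leq k\leq n}|p(xt^k)|.
\end{align*}
\end{lem}
\begin{proof}
Lagrange interpolation gives $p(0)=\sum_{k=0}^n\ell_k\,p(xt^k)$, where $\ell_k=\prod_{l\neq k}t^l/(t^l-t^k)$. Separating the factors with $l<k$ from those with $l>k$, we find that
\begin{align*}
|\ell_k|=\prod_{s=1}^{k}\frac{1}{1-t^s}\,\prod_{s=1}^{n-k}\frac{t^s}{1-t^s}\leq t^{\,n-k}\prod_{s=1}^\infty\frac{1}{(1-t^s)^2}.
\end{align*}
Hence $\sum_k|\ell_k|$ is bounded independently of $n$.
\end{proof}

\subsection{The Inequality}

Let $U_i\subseteq U_q(\fg)$ be the copy of $U_{q_i}(\mathfrak{sl}_2)$ generated by $E_i$, $F_i$, and $K_i^{\pm1}$.

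\begin{defn}
For $m\in\bZ$ and $n\in\bN_0$, we denote by $\cO_i(m,n)$ the space of those $f\in\cO(G_q)$ such that $K_i\tr f=q_i^mf$, and such that every irreducible summand of $U_i\tr f$ has highest weight at most $2n$.
\end{defn}

\begin{prop}\label{prop:Bernstein}
For each $m\in\bZ$ there is a constant $D_m$ with the following property. For every node $i$, every $n\in\bN_0$, and $X\in\{E_i,F_i\}$, there is a functional $\phi\in C(G_q)^*$ such that
\begin{align*}
\|\phi\|\leq D_m\,q_i^{-n}, && \phi\tr f=X\tr f,\quad\text{for all }f\in\cO_i(m,n).
\end{align*}
\end{prop}
\begin{proof}
The inclusion of $U_i$ induces a $*$-homomorphism $C(G_q)\to C(SU_{q_i}(2))$, along which functionals can be pulled back. It is therefore enough to work with $SU_q(2)$, and to find $\phi$, of the required norm, such that
\begin{align}\label{eqn:agree}
\phi(u_{\zeta,\xi})=u_{\zeta,\xi}(X)
\end{align}
whenever $\zeta,\xi$ are weight vectors in an irreducible module of highest weight at most $2n$, and $\xi$ has weight $m$. We use the notation of \textsection\ref{app:SU2}.

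Take $X=F$, and put $j:=m-1$. Let $Y$ be the space of elements
\begin{align*}
y=a^{[j]}\,c\,p(c^*c), && \deg(p)\leq n.
\end{align*}
It contains those of the above matrix coefficients for which $\zeta$ has weight $m-2$. Evaluation at $F$ is a twisted derivation with respect to two characters which vanish on $c$ and $c^*$. Hence it vanishes on every monomial containing at least two of these letters. Thus $y(F)=\kappa_m\,p(0)$, where $\kappa_m:=(a^{[j]}c)(F)$.

Put $j_\pm:=\max(\pm j,0)$. For each $k\in\bN_0$, the representation $\pi$ satisfies
\begin{align*}
\pi(y)\,\delta_{k+j_+}=-w_k\,q^{k+j_+}\,p\big(q^{2(k+j_+)}\big)\,\delta_{k+j_-},
\end{align*}
where $w_k$ is a product of $|j|$ factors of the form $(1-q^{2s})^{1/2}$, with $s\geq1$. Consequently,
\begin{align*}
\big|p\big(q^{2j_+}q^{2k}\big)\big|\leq(1-q^2)^{-|j|/2}\,q^{-j_+}\,q^{-n}\,\|y\|, && \text{for }0\leq k\leq n.
\end{align*}
Lemma \ref{lem:Richardson} now gives $|y(F)|\leq D_mq^{-n}\|y\|$, for all $y\in Y$.

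Extend the functional $y\mapsto y(F)$ to $C(SU_q(2))$ by the Hahn--Banach theorem. Let $\phi$ be the composition of this extension with the projection onto biweight $(m-2,m)$. That projection is contractive, since it is given by integration against a character over the left and right circle actions. Now \eqref{eqn:agree} holds by construction when $\zeta$ has weight $m-2$, and both sides vanish otherwise.

For $X=E$, the argument is the same, with $j:=m+1$, with $y=a^{[j]}c^*p(c^*c)$, and with biweight $(m+2,m)$.
\end{proof}

\section{Symbols Near the Highest Weight}

In this section we show that $\sigma_{\xi,\eta}(T)$ can be recovered from $\sigma_\mu(T)$ by a convolution operator whose norm depends only on the distance of $\xi$ and $\eta$ from the highest weight.

\subsection{Vectors of Bounded Depth}

We say that a vector in $V_\mu$ of weight $\mu-\beta$ has \emph{depth} $\hgt(\beta)$, the height of $\beta$. Writing $\mu_i:=(\mu,\alpha_i^\vee)$, any weight $\nu$ of depth at most $d$ satisfies
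\begin{align}\label{eqn:weights}
|(\nu,\alpha_i^\vee)-\mu_i|\leq3d.
\end{align}

\begin{lem}\label{lem:depth}
For each $d\in\bN_0$ there is a constant $A_d$ such that, for every $\mu\in P^+$, and every weight vector $\xi\in V_\mu$ of depth at most $d$:
\begin{enumerate}
\item $\|E_i\xi\|\leq A_d\|\xi\|$, \ $\|E_i^*\xi\|\leq A_d\|\xi\|$, and $\|K_i\xi\|\leq A_d\,q_i^{\mu_i}\|\xi\|$.
\item If $\xi$ has positive depth, then $\xi=\sum_iE_i^*\xi_i$, for weight vectors $\xi_i$ of depth one less than that of $\xi$, with $\|\xi_i\|\leq A_d\|\xi\|$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Decompose $V_\mu$ into an orthogonal sum of $U_i$-strings of weight vectors. Consider a string with highest weight $n$. On the vector lying $j$ steps below its top, $E_i^*E_i=F_iK_iE_i$ acts by
\begin{align*}
q_i^{\,n-2j+2}\,[j]_{q_i}[n-j+1]_{q_i}\leq\frac{q_i^{\,3-2j}}{(1-q_i^2)^2}.
\end{align*}
Every component of $\xi$ has $j\leq d$, which gives the first estimate. The second follows by taking adjoints in the first, applied at depth $d+1$. The third follows from \eqref{eqn:weights}.

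(2) Let $\nu=\mu-\beta\neq\mu$ be the weight of $\xi$. By \textsection\ref{app:Casimir}, the Casimir operator $\Omega$ acts on $\xi$ by $q^s$, where
\begin{align*}
s=|\mu+\rho|^2-|\nu+\rho|^2=|\mu|^2-|\nu|^2+2(\rho,\beta)\geq2.
\end{align*}
Since $\Omega_0=1$, and $\Omega_\gamma\xi=0$ whenever $\hgt(\gamma)>d$, we have
\begin{align*}
\xi=-\frac{1}{1-q^s}\sum_{0<\hgt(\gamma)\leq d}\Omega_\gamma\,\xi.
\end{align*}
The sum of these $\Omega_\gamma$ is a fixed linear combination, independent of $\mu$, of monomials
\begin{align*}
E_{i_1}^*\cdots E_{i_k}^*E_{j_1}\cdots E_{j_k}, && 1\leq k\leq d,
\end{align*}
of weight zero. Collecting terms according to $i_1$ defines the vectors $\xi_i$. Their norms are bounded using (1), after enlarging $A_d$.
\end{proof}

\subsection{Recovering Derivatives from the Symbol}

We next record the form that the Leibniz rule takes for symbols.

\begin{lem}\label{lem:Leibniz}
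For all $\xi,\eta\in V_\mu$, and $T\in\End(V_\mu)$, it holds that
\begin{align}
\sigma_{\xi,E_i^*\eta}(T)&=\sigma_{E_i\xi,\eta}(T)+F_i\tr\sigma_{\xi,K_i\eta}(T),\label{eqn:L1}\\
\sigma_{E_i^*\xi,\eta}(T)&=\sigma_{\xi,E_i\eta}(T)-E_i\tr\sigma_{K_i\xi,\eta}(T).\label{eqn:L2}
\end{align}
Moreover, if $\xi$ and $\eta$ are weight vectors whose depths sum to at most $d$, then $\sigma_{\xi,\eta}(T)\in\cO_i(m,\mu_i+3d)$, for an integer $m$ which is independent of $T$ and satisfies $|m|\leq3d$.
\end{lem}
\begin{proof}
We have $S(E_i)^*=-F_i$, $S(F_i)^*=-E_i$, and $S(K_i)^*=K_i^{-1}$. Suppressing $T$, the identities \eqref{eqn:action} therefore give
\begin{align*}
E_i\tr\sigma_{\xi,\eta}&=-\sigma_{F_i\xi,\eta}+\sigma_{K_i^{-1}\xi,E_i\eta},\\
F_i\tr\sigma_{\xi,\eta}&=-\sigma_{E_i\xi,K_i^{-1}\eta}+\sigma_{\xi,F_i\eta},\\
K_i\tr\sigma_{\xi,\eta}&=\sigma_{K_i^{-1}\xi,K_i\eta}.
\end{align*}
Replace $\eta$ by $K_i\eta$ in the second identity, and $\xi$ by $K_i\xi$ in the first. Since $E_i^*=F_iK_i$, this gives \eqref{eqn:L1} and \eqref{eqn:L2}.

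The third identity, together with \eqref{eqn:weights}, gives the bound on $m$. The highest weight vectors of the $U_i$-modules $U_i\xi$ and $U_i\eta$ have depth at most $d$. Hence all $U_i$-weights of these two modules have absolute value at most $\mu_i+3d$. The elements $\sigma_{\xi',\eta'}(T)$, for $\xi'\in U_i\xi$ and $\eta'\in U_i\eta$, span a $U_i$-module containing $\sigma_{\xi,\eta}(T)$. By the third identity, its weights are at most $2(\mu_i+3d)$.
\end{proof}

In the last terms of \eqref{eqn:L1} and \eqref{eqn:L2}, the Bernstein inequality costs a factor $q_i^{-\mu_i}$, while $K_i$ contributes a factor $q_i^{\mu_i}$. This cancellation gives the following proposition.

\begin{prop}\label{prop:recover}
For each $d\in\bN_0$ there is a constant $B_d$ with the following property. If $\mu\in P^+$, and $\xi,\eta\in V_\mu$ are weight vectors whose depths sum to at most $d$, then there is a functional $\phi\in C(G_q)^*$ such that
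\begin{align*}
\|\phi\|\leq B_d\,\|\xi\|\,\|\eta\|, && \phi\tr\sigma_\mu(T)=\sigma_{\xi,\eta}(T),\quad\text{for all }T\in\End(V_\mu).
\end{align*}
\end{prop}
\begin{proof}
We argue by induction on $d$. For $d=0$, take a multiple of the counit. Now let the depths of $\xi$ and $\eta$ sum to $d>0$, and suppose first that $\eta$ has positive depth. Write $\eta=\sum_iE_i^*\eta_i$ as in Lemma \ref{lem:depth}. By \eqref{eqn:L1},
\begin{align*}
\sigma_{\xi,\eta}(T)=\sum_i\Big(\sigma_{E_i\xi,\eta_i}(T)+F_i\tr\sigma_{\xi,K_i\eta_i}(T)\Big).
\end{align*}
The inductive hypothesis applies to the pairs $(E_i\xi,\eta_i)$ and $(\xi,K_i\eta_i)$. By Lemma \ref{lem:depth}, it provides functionals $\phi_i'$ and $\phi_i''$ for these pairs with
\begin{align*}
\|\phi_i'\|\leq B_{d-1}A_d^2\,\|\xi\|\,\|\eta\|, && \|\phi_i''\|\leq B_{d-1}A_d^2\,q_i^{\mu_i}\,\|\xi\|\,\|\eta\|.
\end{align*}
By Lemma \ref{lem:Leibniz} and Proposition \ref{prop:Bernstein}, there is a functional $\psi_i$ which acts as $F_i$ on all of the elements $\sigma_{\xi,K_i\eta_i}(T)$, and satisfies
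\begin{align*}
\|\psi_i\|\leq q_i^{-\mu_i-3d}\max_{|m|\leq3d}D_m.
\end{align*}
The functional $\phi:=\sum_i(\phi_i'+\psi_i*\phi_i'')$ now satisfies the required identity. Its norm is at most a constant multiple of $\|\xi\|\,\|\eta\|$, with a constant independent of $\mu$.

If $\eta$ has depth zero, then $\xi$ has positive depth. In this case we decompose $\xi$ instead, and use \eqref{eqn:L2} in the same way.
\end{proof}

\section{A Uniformly Bounded Left Inverse for the Symbol Map}

By \eqref{eqn:entries}, an operator $T$ is determined by the full matrix of functions $\sigma_{e_a,e_b}(T)$. In this section we show that a corner of bounded size suffices, and deduce the central estimate of the paper.

\subsection{Concentration of the Quantum Trace}

Consider the conditional expectation
\begin{align*}
\bE:=\id\otimes h:\End(V_\mu)\otimes C(G_q)\to\End(V_\mu).
\end{align*}
Let $Q_d\in\End(V_\mu)$ be the orthogonal projection onto the sum of the weight spaces of depth at most $d$. Let $\mathsf{p}$ denote the Kostant partition function. The generating series
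\begin{align}\label{eqn:Kostant}
\sum_\beta\mathsf{p}(\beta)\,q^{2(\rho,\beta)}=\prod_{\alpha>0}\big(1-q^{2(\rho,\alpha)}\big)^{-1},
\end{align}
in which the product runs over the positive roots, is convergent.

\begin{lem}\label{lem:concentration}
For every $\mu\in P^+$, the rank of $Q_d$ is at most $N_d:=\sum_{\hgt(\beta)\leq d}\mathsf{p}(\beta)$. Moreover,
\begin{align*}
\bE\big(U((1-Q_d)\otimes1)U^*\big)=\theta_{\mu,d}\,1, && \text{where}\quad0\leq\theta_{\mu,d}\leq\sum_{\hgt(\beta)>d}\mathsf{p}(\beta)\,q^{2(\rho,\beta)}.
\end{align*}
\end{lem}
\begin{proof}
Let $m_\beta$ be the multiplicity of the weight $\mu-\beta$ in $V_\mu$. Then $m_\beta\leq\mathsf{p}(\beta)$, which gives the first claim. By the orthogonality relations \eqref{eqn:Schur}, the expectation is the scalar
\begin{align*}
\theta_{\mu,d}=\frac{\sum_{\hgt(\beta)>d}m_\beta\,q^{2(\rho,\beta)}}{\sum_{\beta}m_\beta\,q^{2(\rho,\beta)}}.
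\end{align*}
The denominator is at least $m_0=1$.
\end{proof}

\begin{lem}\label{lem:covariant}
For each $Z\in\End(V_\mu)$, the map
\begin{align*}
I_Z:C(G_q)\to\End(V_\mu), && f\mapsto\bE\big(U(Z\otimes f)U^*\big),
\end{align*}
is covariant, and $\|I_Z\|_{\cb}\leq\|Z\|$.
\end{lem}
\begin{proof}
The norm bound holds because $U$ is unitary and $\bE$ is completely contractive. Let $f\in\cO(G_q)$, and apply $(\id\otimes\id\otimes h)(\id\otimes\Delta)$ to $U(Z\otimes f)U^*$. By invariance of $h$, and the identity $(\id\otimes\Delta)(U)=U_{12}U_{13}$, we get
\begin{align*}
I_Z(f)\otimes1=U\big(I_Z(f_{(2)})\otimes f_{(1)}\big)U^*.
\end{align*}
In view of \eqref{eqn:entries}, this says that $\Delta_L(I_Z(f))=f_{(1)}\otimes I_Z(f_{(2)})$.
\end{proof}

\subsection{The Left Inverse}

We can now prove the first of the theorems stated in the introduction.

\begin{thm}\label{thm:main}
There is a constant $C=C(G,q)$ such that, for every $\mu\in P^+$, there is a covariant map $L_\mu:C(G_q)\to\End(V_\mu)$ satisfying
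\begin{align*}
L_\mu\circ\sigma_\mu=\id, && \|L_\mu\|_{\cb}\leq C.
\end{align*}
\end{thm}
\begin{proof}
By Lemma \ref{lem:concentration} and the convergence of \eqref{eqn:Kostant}, we can fix $d$, depending only on $G$ and $q$, such that $\theta:=\theta_{\mu,d}\leq1/4$ for every $\mu$. For each pair of basis vectors $e_a,e_b$ of depth at most $d$, Proposition \ref{prop:recover} gives a functional $\phi_{ab}$ with
\begin{align*}
\|\phi_{ab}\|\leq B_{2d}, && \phi_{ab}\tr\sigma_\mu(T)=\sigma_{e_a,e_b}(T).
\end{align*}
Summing over these pairs, we define
\begin{align*}
M:C(G_q)\to\End(V_\mu), && f\mapsto\sum_{a,b}I_{e_{ab}}(\phi_{ab}\tr f).
\end{align*}
By Lemma \ref{lem:covariant}, the map $M$ is covariant, and $\|M\|_{\cb}\leq N_d^2B_{2d}$.

Consider the projection $W:=U((1-Q_d)\otimes1)U^*$, which satisfies $\bE(W)=\theta\,1$. By \eqref{eqn:entries},
\begin{align*}
M\sigma_\mu(T)&=\bE\big(U(Q_d\otimes1)\,U^*(T\otimes1)U\,(Q_d\otimes1)U^*\big)\\
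&=\bE\big((1-W)(T\otimes1)(1-W)\big)\\
&=(1-2\theta)\,T+R(T),
\end{align*}
where $R(T):=\bE(W(T\otimes1)W)$. In the last step we have used that $\bE$ is an $\End(V_\mu)$-bimodule map. Now $R$ is completely positive, and so $\|R\|_{\cb}=\|R(1)\|=\theta$. Since $\theta<1-2\theta$, the Neumann series shows that $M\sigma_\mu$ is invertible, with
\begin{align}\label{eqn:Neumann}
\|(M\sigma_\mu)^{-1}\|_{\cb}\leq\frac{1}{1-3\theta}.
\end{align}
The inverse of a covariant map is covariant. Thus $L_\mu:=(M\sigma_\mu)^{-1}M$ has the required properties, with $C:=4N_d^2B_{2d}$.
\end{proof}

Since $\sigma_\mu$ is covariant and completely contractive, we have the following consequence.

\begin{cor}\label{cor:projections}
For every $\mu\in P^+$, it holds that:
\begin{enumerate}
\item $C^{-1}\|T\|\leq\|\sigma_\mu(T)\|\leq\|T\|$, for all $T\in\End(V_\mu)$, and likewise at every matrix level.
\item The map $\Pi_\mu:=\sigma_\mu L_\mu$ is a covariant projection of $C(G_q)$ onto $\Pol_\mu$, and $\|\Pi_\mu\|_{\cb}\leq C$.
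\end{enumerate}
\end{cor}

\section{Fourier Series on Quantum Flag Manifolds}

In this section we apply the projections $\Pi_\mu$ to the convergence problem. We treat first the multiplicity-free case, where they are partial sums of the Peter--Weyl series, and then the general case.

\subsection{The Irreducible Quantum Flag Manifolds}

For $\lambda\in P^+$, let $\cH_\lambda$ be the intersection of $\cO(X_J)$ with the space of matrix coefficients of $V_\lambda$. These spaces are mutually orthogonal for the inner product $h(g^*f)$, and their sum is $\cO(X_J)$. For $f\in C(X_J)$, we denote by $f_\lambda$ its orthogonal projection onto $\cH_\lambda$, and call $\sum_\lambda f_\lambda$ its \emph{Fourier series}.

We say that $X_J$ is \emph{multiplicity-free} if every non-zero $\cH_\lambda$ is an irreducible comodule. The multiplicities are the same as for $q=1$ \cite[Proposition 4.2]{DS}. The irreducible quantum flag manifolds deform symmetric spaces, and so they are multiplicity-free. By \cite{Kramer}, so are the deformations of $Sp_n/(U_1\times Sp_{n-1})$ and $SO_{2n+1}/U_n$.

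\begin{defn}
Suppose that $J$ omits a single node, with fundamental weight $\varpi$. The \emph{partial sum of degree $k$} of the Fourier series of $f$ is
\begin{align*}
S_kf:=\sum_{\lambda}f_\lambda,
\end{align*}
where $\lambda$ runs over those weights for which $V_\lambda$ occurs in $V_{k\varpi}^*\otimes V_{k\varpi}$.
\end{defn}

\begin{eg}
For the Podle\'s sphere, $S_k$ is the projection onto the spherical harmonics of spin at most $k$. For the quantum Grassmannian of $r$-planes in $\bC^n$, with $2r\leq n$, the sum runs over the weights
\begin{align*}
(m_1,\dots,m_r,0,\dots,0,-m_r,\dots,-m_1), && k\geq m_1\geq\cdots\geq m_r\geq0.
\end{align*}
\end{eg}

\begin{thm}\label{thm:Fourier}
Let $X_J$ be an irreducible quantum flag manifold or, more generally, a multiplicity-free quantum flag manifold for which $J$ omits a single node. Then $\|S_k\|_{\cb}\leq C$, for all $k\in\bN_0$. Moreover, for every $f\in C(X_J)$,
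\begin{align*}
\|f-S_kf\|\leq(1+C)\,\mathrm{dist}(f,\Pol_{k\varpi})\longrightarrow0, && \text{as }k\to\infty.
\end{align*}
\end{thm}
\begin{proof}
The projection $\Pi_{k\varpi}$ is covariant, and has range $\Pol_{k\varpi}\subseteq\cO(X_J)$. Hence it preserves each $\cH_\lambda$. By Schur's lemma it acts on $\cH_\lambda$ as the identity if $\cH_\lambda\subseteq\Pol_{k\varpi}$, and as zero otherwise. By Corollary \ref{cor:projections}, the comodule $\Pol_{k\varpi}$ is isomorphic to $\End(V_{k\varpi})$, whose matrix coefficients are those of $V_{k\varpi}^*\otimes V_{k\varpi}$. Thus $\Pi_{k\varpi}$ and $S_k$ agree on $\cO(X_J)$, and by continuity on $C(X_J)$. This gives the first claim.

For any $g\in\Pol_{k\varpi}$ we have $f-S_kf=(\id-S_k)(f-g)$, which gives the inequality. The distance tends to zero, since the spaces $\Pol_{k\varpi}$ increase to $\cO(X_J)$.
\end{proof}

We note two consequences. Let $L^\infty(X_J)$ be the von Neumann algebra generated by $C(X_J)$ in the GNS representation of $h$. Embed it into its predual $L^1(X_J)$ by $f\mapsto h(\,\cdot\,f)$, and let $L^p(X_J)$ be the associated complex interpolation spaces \cite{Kosaki}.

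\begin{cor}
For $X_J$ as in Theorem \ref{thm:Fourier}, it holds that:
\begin{enumerate}
\item $S_kf\to f$ in $L^p(X_J)$, for all $f\in L^p(X_J)$, and all $1\leq p<\infty$.
\item If $\sum_k|m_k-m_{k+1}|<\infty$, then the multiplier $\sum_km_k(S_k-S_{k-1})$, where $S_{-1}:=0$, is completely bounded on $C(X_J)$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The finite rank map $S_k$ extends normally to $L^\infty(X_J)$, and by the Kaplansky density theorem the extension has norm at most $C$. The set of constituents of $V_{k\varpi}^*\otimes V_{k\varpi}$ is closed under duality, and so $h(g\,S_kf)=h((S_kg)f)$. Hence $S_k$ has norm at most $C$ on $L^1(X_J)$, and by interpolation on each $L^p(X_J)$. The claim follows from the density of $\cO(X_J)$.

(2) Let $m_\infty:=\lim m_k$. On $\cO(X_J)$ the multiplier equals $m_\infty\id+\sum_k(m_k-m_{k+1})S_k$. This series converges absolutely in the completely bounded norm.
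\end{proof}

\subsection{General Quantum Flag Manifolds}

In the presence of multiplicities, the spaces $\Pol_\mu$ need not be sums of isotypic components. We nevertheless have the following result.

\begin{thm}\label{thm:general}
Let $X_J$ be any quantum flag manifold.
\begin{enumerate}
\item For every $f\in C(X_J)$, we have $\|\Pi_\mu f-f\|\to0$, as $\mu\in P_J^+$ and $\min_{i\notin J}\mu_i\to\infty$.
\item There are finite-dimensional subcomodules $Y_k\subseteq\cO(X_J)$ such that every $f\in C(X_J)$ has a unique norm convergent expansion $f=\sum_ky_k$, with $y_k\in Y_k$.
\item If $\prod_{\alpha>0}(1-q^{2(\rho,\alpha)})>2/3$, then the $\Pi_\mu$ can be taken to be the orthogonal projections onto the spaces $\Pol_\mu$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) This follows from \eqref{eqn:nested}, the density of $\cO(X_J)$, and the uniform bound on the $\Pi_\mu$.

(2) Each $\Pi_\mu$ preserves every $\cH_\lambda$, and vanishes on all but finitely many of them. For $\nu\in P_J^+$ sufficiently large, $\Pol_\nu$ contains these finitely many finite-dimensional spaces, and then $\Pi_\mu\Pi_\nu=\Pi_\nu\Pi_\mu=\Pi_\mu$ on $C(X_J)$. We can thus choose a sequence $\mu(k)$, tending to infinity in the sense of (1), along which the projections commute and increase. Let $Y_0:=\Pol_{\mu(0)}$, and for $k\geq1$ let $Y_k$ be the image of $C(X_J)$ under $\Pi_{\mu(k)}-\Pi_{\mu(k-1)}$. Existence of the expansion follows from (1), and uniqueness follows on applying the projections.

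(3) By \eqref{eqn:Kostant} and the proof of Lemma \ref{lem:concentration},
\begin{align*}
1-\theta_{\mu,0}\geq\prod_{\alpha>0}\big(1-q^{2(\rho,\alpha)}\big).
\end{align*}
Thus $\sup_\mu\theta_{\mu,0}<1/3$. By \eqref{eqn:Neumann}, we may take $d=0$ and $\phi_{00}=\e$ in the proof of Theorem \ref{thm:main}, at the cost of changing $C$. The entries of $M(f)$ are then $h(u_{k0}\,f\,u_{l0}^*)$. Since $u_{l0}^*$ is an eigenvector of the modular group, each entry is a non-zero multiple of $h(u_{l0}^*u_{k0}f)$. As $\Pol_\mu$ is $*$-closed, it follows that $\ker(\Pi_\mu)=\ker(M)$ is the orthogonal complement of $\Pol_\mu$.
\end{proof}

\section{Beyond the Quantum Flag Manifolds}

In this final section we show that the assumption of a full rank stabiliser cannot be removed. We then state the question left open by Theorem \ref{thm:general}.

\subsection{A Characterisation of Quantum Flag Manifolds}

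We use the following theorem of McGehee, Pigno, and Smith \cite{MPS}. There is an absolute constant $c_0>0$ such that, if the Fourier transform of a complex measure $\nu$ on the circle is supported in a set $\{n_1<n_2<\cdots\}$, then
\begin{align}\label{eqn:MPS}
\|\nu\|\geq c_0\sum_k\frac{|\widehat{\nu}(n_k)|}{k}.
\end{align}

\begin{thm}\label{thm:dichotomy}
For a closed Poisson--Lie subgroup $K$ of $G$, the following are equivalent:
\begin{enumerate}
\item $G_q/K_q$ is a quantum flag manifold.
\item There is a sequence of bounded, finite rank, covariant projections on $C(G_q/K_q)$, commuting with right translation by the maximal torus, which converges pointwise in norm to the identity.
\end{enumerate}
\end{thm}
\begin{proof}
Right translations act trivially on a quantum flag manifold. Thus (1) implies (2) by Theorem \ref{thm:general}.

Conversely, suppose that $K$ corresponds to $(J,\Lambda)$, and that $\Lambda$ contains some $\lambda\neq0$. Let $\lambda^+$ be the dominant weight in the Weyl group orbit of $\lambda$, and let $\xi\in V_{\lambda^+}$ be a unit vector of weight $\lambda$. For $j\in J$ we have $|\lambda\pm\alpha_j|>|\lambda|$, and so $E_j\xi=F_j\xi=0$. Hence $z:=u_{\xi,\xi}$ is a contraction in $C(G_q/K_q)$, with $\e(z)=1$.

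The weight $n\lambda$ has multiplicity one in $V_{\lambda^+}^{\otimes n}$, and it occurs in the summand $V_{n\lambda^+}$. Thus $z^n$ lies in the space of matrix coefficients of $V_{n\lambda^+}$ on which right translations act with weight $n\lambda$. This space is an irreducible comodule. If $\Pi$ is a projection as in (2), it follows that $\Pi(z^n)=m_nz^n$, where $m_n\in\{0,1\}$. Since $\Pi$ has finite rank, only finitely many $m_n$ are non-zero. Denote their number by $N(\Pi)$.

For any polynomial $p(w)=\sum p_nw^n$, von Neumann's inequality gives
\begin{align*}
\Big|\sum_np_nm_n\Big|=\big|\e\big(\Pi(p(z))\big)\big|\leq\|\Pi\|\sup_{|w|=1}|p(w)|.
\end{align*}
By the Hahn--Banach theorem, there is a measure $\nu$ on the circle with $\|\nu\|\leq\|\Pi\|$, and $\widehat{\nu}(-n)=m_n$ for all $n\geq0$. The support of $\widehat{\nu}$ is bounded below, and $\widehat{\nu}$ takes the value $1$ at the first $N(\Pi)$ points of its support. Hence \eqref{eqn:MPS} gives
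\begin{align*}
\|\Pi\|\geq c_0\log\big(1+N(\Pi)\big).
\end{align*}
Along a sequence converging pointwise to the identity, $N(\Pi)$ tends to infinity. This contradicts the uniform boundedness principle.
\end{proof}

Peter--Weyl partial sums are covariant and commute with right translations, and so we have the following corollary. It applies in particular to $C(G_q)$ itself, and to the odd-dimensional quantum spheres.

\begin{cor}
Suppose that $K$ does not have full rank. For every increasing exhaustion of $P^+$ by finite sets, there is an element of $C(G_q/K_q)$ which is not the norm limit of the corresponding partial sums of its Peter--Weyl series.
\end{cor}

\subsection{A Conjecture}

For quantum flag manifolds with multiplicities, and $q$ outside the range of Theorem \ref{thm:general}(3), our argument does not control the orthogonal projections onto the spaces $\Pol_\mu$. The reason is that, for $d>0$, the map $M$ need not vanish on the orthogonal complement of $\Pol_\mu$. We expect this to be a limitation of the method.

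\begin{conj}
For every quantum flag manifold $X_J$, and every $0<q<1$, the orthogonal projections onto the spaces $\Pol_\mu$, for $\mu\in P_J^+$, are uniformly completely bounded on $C(X_J)$.
\end{conj}

\appendix

\section{Drinfeld--Jimbo Quantum Groups}\label{app}

In this appendix we fix conventions, following \cite{NT}, and state the standard results used in the paper. For proofs, see \cite{KS,Lusztig,NTbook}.

\subsection{Quantised Enveloping Algebras}

Let $\fg$ be the complexified Lie algebra of $G$, with simple roots $\alpha_i$, weight lattice $P$, dominant weights $P^+$, and half-sum of positive roots $\rho$. The invariant form is normalised so that the short roots of each simple factor have squared length $2$. We write
\begin{align*}
q_i:=q^{(\alpha_i,\alpha_i)/2}, && [n]_{q_i}:=\frac{q_i^n-q_i^{-n}}{q_i-q_i^{-1}}.
\end{align*}
The Hopf $*$-algebra $U_q(\fg)$ has the usual generators $E_i,F_i,K_i^{\pm1}$, with $K_i$ grouplike and self-adjoint, and
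\begin{align*}
\Delta(E_i)&=E_i\otimes1+K_i\otimes E_i, & S(E_i)&=-K_i^{-1}E_i, & E_i^*&=F_iK_i,\\
\Delta(F_i)&=F_i\otimes K_i^{-1}+1\otimes F_i, & S(F_i)&=-F_iK_i, & F_i^*&=K_i^{-1}E_i.
\end{align*}
On a vector of weight $\nu$, the generator $K_i$ acts by $q^{(\nu,\alpha_i)}$. For $\mu\in P^+$, the irreducible module $V_\mu$ carries an inner product, linear in the first variable, which makes it a $*$-representation.

\subsection{The Casimir Operator}\label{app:Casimir}

Let $U^\pm_\gamma$ be the span of the monomials of weight $\pm\gamma$ in the $E_i$, respectively the $F_i$. By \cite[\textsection6.1]{Lusztig}, there are elements
\begin{align*}
\Omega_\gamma\in S(U^-_\gamma)\,U^+_\gamma, && \Omega_0=1,
\end{align*}
indexed by the positive cone of the root lattice, such that $\Omega:=\sum_\gamma\Omega_\gamma$ satisfies $\Omega F_i=F_iK_i\,\Omega K_i$ on each $V_\mu$. The construction uses the quasi-$R$-matrix, and is valid whenever $q$ is not a root of unity. Since $\Omega$ fixes the highest weight vector, induction on depth shows that it acts on the $\nu$-weight space of $V_\mu$ by
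\begin{align*}
q^{\,|\mu+\rho|^2-|\nu+\rho|^2}.
\end{align*}
Note that $S(F_i)=-E_i^*$, so that $S(U^-_\gamma)$ is spanned by monomials in the $E_i^*$.

\subsection{The Haar State}

Let $\{e_a\}$ be an orthonormal basis of $V_\mu$, with $e_a$ of weight $\nu_a$. The orthogonality relations state that
\begin{align}\label{eqn:Schur}
h(u_{ka}\,u_{lb}^*)=\delta_{kl}\,\delta_{ab}\,\frac{q^{-2(\rho,\nu_a)}}{\sum_cq^{-2(\rho,\nu_c)}}.
\end{align}
The state $h$ is faithful on $C(G_q)$, and each $u_{ab}$ is an eigenvector of its modular group.

\subsection{Quantum $SU(2)$}\label{app:SU2}

The fundamental corepresentation of $\cO(SU_q(2))$ is
\begin{align*}
\begin{pmatrix}a&-qc^*\\ c&a^*\end{pmatrix}.
\end{align*}
We say that $u_{\zeta,\xi}$ has \emph{biweight} $(m',m)$ if $\zeta$ and $\xi$ have weights $m'$ and $m$. Thus $a$ and $c$ have biweights $(1,1)$ and $(-1,1)$, and their adjoints have the opposite biweights. Put $a^{[j]}:=a^j$ for $j\geq0$, and $a^{[j]}:=(a^*)^{-j}$ for $j<0$. The monomials $a^{[j]}c^s(c^*)^t$ form a basis of $\cO(SU_q(2))$. The matrix coefficients of the module of highest weight $k$ lie in the span of those monomials with $|j|+s+t\leq k$. The element $c$ is normal, and a $*$-representation $\pi$ on $\ell^2(\bN_0)$, with standard basis $\{\delta_k\}$, is given by
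\begin{align*}
\pi(a)\,\delta_k=\sqrt{1-q^{2k}}\;\delta_{k-1}, && \pi(c)\,\delta_k=-q^k\,\delta_k.
\end{align*}

\begin{thebibliography}{99}

\bibitem{AKK} K. Aguilar, J. Kaad, and D. Kyed, \emph{The Podle\'s spheres converge to the sphere}, Comm. Math. Phys. 392 (2022).

\bibitem{AMR} R. Akylzhanov, S. Majid, and M. Ruzhansky, \emph{Smooth dense subalgebras and Fourier multipliers on compact quantum groups}, arXiv:1705.10802.

\bibitem{DS} M. S. Dijkhuizen and J. V. Stokman, \emph{Quantized flag manifolds and irreducible $*$-representations}, Comm. Math. Phys. 203 (1999).

\bibitem{Gronwall} T. H. Gronwall, \emph{\"Uber die Laplacesche Reihe}, Math. Ann. 74 (1913).

\bibitem{HWW} G. Hong, S. Wang, and X. Wang, \emph{Pointwise convergence of noncommutative Fourier series}, arXiv:1908.00240.

\bibitem{INT} M. Izumi, S. Neshveyev, and L. Tuset, \emph{Poisson boundary of the dual of $SU_q(n)$}, Comm. Math. Phys. 262 (2006).

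\bibitem{KS} A. Klimyk and K. Schm\"udgen, \emph{Quantum Groups and Their Representations}, Springer, 1997.

\bibitem{Kosaki} H. Kosaki, \emph{Applications of the complex interpolation method to a von Neumann algebra: non-commutative $L^p$-spaces}, J. Funct. Anal. 56 (1984).

\bibitem{Kramer} M. Kr\"amer, \emph{Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen}, Compositio Math. 38 (1979).

\bibitem{Lusztig} G. Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.

\bibitem{MPS} O. C. McGehee, L. Pigno, and B. Smith, \emph{Hardy's inequality and the $L^1$ norm of exponential sums}, Ann. of Math. 113 (1981).

\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Quantized algebras of functions on homogeneous spaces with Poisson stabilizers}, Comm. Math. Phys. 312 (2012), arXiv:1103.4346.

\bibitem{NTbook} S. Neshveyev and L. Tuset, \emph{Compact Quantum Groups and Their Representation Categories}, Cours Sp\'ecialis\'es 20, Soci\'et\'e Math\'ematique de France, 2013.

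\bibitem{NYM} M. Noumi, H. Yamada, and K. Mimachi, \emph{Finite dimensional representations of the quantum group $GL_q(n;\bC)$ and the zonal spherical functions on $U_q(n-1)\backslash U_q(n)$}, Japan. J. Math. 19 (1993).

\bibitem{Obermaier} J. Obermaier, \emph{A continuous function space with a Faber basis}, J. Approx. Theory 125 (2003).

\bibitem{OS} J. Obermaier and R. Szwarc, \emph{Orthogonal polynomials of discrete variable and boundedness of Dirichlet kernel}, Constr. Approx. 27 (2008).

\bibitem{Rieffel} M. A. Rieffel, \emph{Matrix algebras converge to the sphere for quantum Gromov--Hausdorff distance}, Mem. Amer. Math. Soc. 168 (2004).

\bibitem{Stokman} J. V. Stokman, \emph{The quantum orbit method for generalized flag manifolds}, Math. Res. Lett. 10 (2003).

\bibitem{Tomatsu} R. Tomatsu, \emph{A characterization of right coideals of quotient type and its application to classification of Poisson boundaries}, Comm. Math. Phys. 275 (2007).

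\bibitem{Wang} S. Wang, \emph{Lacunary Fourier series for compact quantum groups}, arXiv:1507.01219.

\bibitem{Youn} S.-G. Youn, \emph{A Khintchine inequality for central Fourier series on non-Kac compact quantum groups}, arXiv:2408.13519.

\end{thebibliography}

\end{document}
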